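# Classification of second-order polynomial integrable systems of mixed scalar and vector evolution equations with arbitrary positive weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchida and Wolf listed, for five weightings, the homogeneous polynomial second-order systems for a scalar and a vector that have a symmetry of order 3 or 4. We remove the restrictions on the weights and on the order. For all positive weights, we find the second-order systems that have a (possibly degenerate) linear part, cannot be made triangular by a polynomial substitution, and possess symmetries of arbitrarily high order. They form eight families, each with symmetries of every order. In the five original weightings we also treat the systems that can be made triangular. There the earlier second-order lists lack exactly one integrable system with a linear part. Its higher symmetries have orders 6, 10, 14, ….

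## 1 Introduction

Higher symmetries are the main tool for classifying integrable evolution equations in 1+1 dimensions [2, 3]. For systems, a list usually depends on choices made in advance: a nondegenerate leading part, particular weights, or a particular order of the symmetry.

Tsuchida and Wolf [1], continuing [4], studied systems for one scalar and one vector unknown. They admitted a degenerate leading part, but fixed five weightings and the order of the symmetry. They noted that integrable systems might be lost in this way, and they postponed the other weightings. For second-order systems we have three goals:

- to admit all positive weights;
- to prescribe no order for the symmetries;
- to keep the systems with a degenerate leading part.

Several earlier studies achieve part of this. Sanders and Wang classified homogeneous scalar equations without fixing the order of the symmetry [5]. They did the same for second-order systems of two scalar equations, assuming a nondegenerate linear part and a condition on the weights [6]. Talati and Turhan treated weights (1,1) with a nondiagonalizable leading matrix [7]. Van der Kamp classified two-component systems with approximate symmetries [8]. Mikhailov, Novikov and Wang recently obtained global results for two-component systems of odd order [9]. We know of no classification for arbitrary weights that includes the degenerate second-order systems, and six of our eight families are of this kind.

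Let $u(x,t)$ be a scalar and $U(x,t)$ a vector with an arbitrary number $N$ of components. Write $D=\partial_x$, $u_k=D^ku$ and $U_k=D^kU$. Let $\mathcal A$ be the ring of complex polynomials in the $u_k$ and the scalar products $\langle U_k,U_l\rangle$. As in [1], these are independent because $N$ is arbitrary. Give $D,u,U$ the weights $1,\lambda_1,\lambda_2$, with $\lambda_1,\lambda_2>0$. We consider systems
$$u_t=F=au_{xx}+\cdots,\qquad U_t=LU,\quad L=bD^2+pD+q,\qquad (a,b)\ne(0,0),\tag{1.1}$$
where $F,p,q\in\mathcal A$ have weights $\lambda_1+2$, $1$ and $2$. A *higher symmetry* of order $m\ge3$ is a commuting homogeneous system of the same polynomial type,
$$u_\tau=G=cu_m+\cdots,\qquad U_\tau=MU,\quad M=dD^m+\cdots,\qquad (c,d)\ne(0,0).\tag{1.2}$$
We call (1.1) *integrable* if it has higher symmetries of arbitrarily large order.

A *substitution* is a map $u\to u+g$, where $g\in\mathcal A$ has weight $\lambda_1$ and is free of $u$. Two systems are *equivalent* if they are related by substitutions and scalings. A system is *strictly coupled* if $L$ depends on $u$ and no substitution makes $F$ independent of $U$.

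Section 2 collects the symmetry conditions. Sections 3 and 4 list all strictly coupled integrable systems with $b\neq0$ and $b=0$, respectively. Section 5 gives the complete list in the five weightings of [1], under the weaker coupling condition used there. Section 6 contains concluding remarks. We do not classify third-order systems, but section 5 shows that one of the third-order lists of [1] also misses an integrable system.

## 2 Symmetry conditions

Put
$$\lambda=\lambda_1,\qquad \nu=2\lambda_2,\qquad \rho=\langle U,U\rangle,\qquad R=\rho^{1/\nu}.$$
Thus $R$ has weight 1. A term written with $R$ is present only when it is polynomial in $\rho$. We write $f\equiv g$ for equality modulo total derivatives.

By homogeneity, $L$ involves only $u,u_x,\rho,\rho_x$, so $\lambda\le2$ when $L$ depends on $u$. Every nonlinear term of $F$ that contains $u$ has at most one derivative. The flows (1.1) and (1.2) commute when
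$$F_\tau=G_t,\qquad L_\tau-M_t+[L,M]=0.\tag{2.1}$$

### 2.1 Symbols

A polynomial has *degree* $(i,j)$ if it has degree $i$ in the $u_k$ and degree $j$ in the scalar products. Its symbol is the polynomial in $x_1,\dots,x_i,y_1,\dots,y_{2j}$ obtained by replacing derivatives by powers and symmetrizing [5]. With $X=\sum x_k$ and $Y=\sum y_k$, put
$$\Gamma_2=a\Big((X+Y)^2-\sum x_k^2\Big)-b\sum y_k^2,\qquad \Gamma_m=c\Big((X+Y)^m-\sum x_k^m\Big)-d\sum y_k^m.\tag{2.2}$$

Order the degrees with $j\ge1$ first by $j$ and then by $i$. The lowest nonzero component $F^\circ$ of $F$ is the *first coupling term*. Since $\Gamma_2\ne0$, induction shows that the lower components of $G$ vanish. The symbols in the degree of $F^\circ$ then satisfy
$$\Gamma_2\,\hat G^\circ=\Gamma_m\,\hat F^\circ.\tag{2.3}$$

**Lemma 2.1.** *Let $m\ge3$ and $j\ge1$.*

*(a) If $b\ne0$ and $d=0$, then $\Gamma_2$ and $\Gamma_m$ are coprime.*

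*(b) Let $bd\ne0$. If $j\ge2$, or if $i\ge1$ and $a\ne0$, then $\Gamma_2$ is irreducible and does not divide $\Gamma_m$.*

*(c) The conclusion of (b) also holds if $b=0$ and $i\ge2$.*

*(d) In three or more variables, $\sum x_k^2$ is irreducible and does not divide $\sum x_k^m$.*

*Proof.* In (a), every factor of $\Gamma_2$ involves $y_1-y_2$, and $\Gamma_m$ does not. In (b)–(d) the quadratic form has rank at least 3, so it is irreducible. Suppose that it divides.

In (b) with $j\ge2$, set $x_k=0$. The two gradients are proportional on the quadric, so the points $(y_k,y_k^{m-1})$ are collinear. But $y_1,y_2,y_3$ are free on the quadric.

In (b) with $j=1$, keep only $x_1,y_1,y_2$ and let $Y\to0$ on the quadric. Then $x_1$ grows like $1/Y$, which forces $c=0$ and then $d=0$.

In (c), $\Gamma_2$ is free of $y_1-y_2$, so $d=0$. The point $x_1=x_2=1$, $X+Y=\sqrt2$, with all other $x_k=0$, gives $c=0$.

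For (d), use the point $(1,1,\sqrt{-2},0,\dots)$. ∎

### 2.2 Canonical densities

We use the following standard result [2, 3, 10].

**Lemma 2.2.** *Let $P=D^2+\cdots$ be a scalar pseudo-differential operator. Suppose that $P_\tau-Q_t+[P,Q]=0$, with $Q=D^m+\cdots$, for symmetries of arbitrarily large order $m$. Then $\psi_t=P\psi$ has a formal solution with*
$$\frac{\psi_x}{\psi}=\chi=z+\sum_{k\ge0}\chi_kz^{-k},\qquad \frac{\psi_t}{\psi}=\omega=z^2+\sum_{k\ge0}\omega_kz^{-k},\tag{2.4}$$
*whose coefficients are local. In particular $\chi_{k,t}=D\omega_k$.*

If $b=1$ and $d\ne0$, the lemma applies to $P=L$. Suppose instead that the linearization of (1.1) has leading matrix $\mathrm{diag}(1,0,\dots,0)$ and that $c\ne0$. Then the linearizations of the system and of its symmetries can be formally block-diagonalized together [2], and the lemma applies to the scalar block.

### 2.3 First-order operators

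Let $L=pD+q$. If $M=\ell D^n+\cdots$ with $n\ge2$, then (2.1) gives
$$\ell_t=p\ell_x-np_x\ell.\tag{2.5}$$
If $M=rD+r'$, it gives
$$p_\tau-r_t+pr_x-rp_x=0,\qquad q_\tau-r'_t+pr'_x-rq_x=0.\tag{2.6}$$
The first equation is the compatibility condition for $y_t=py_x$ and $y_\tau=ry_x$. On a common travelling wave, where $D_t=\sigma_2D$ and $D_\tau=\sigma_mD$, equations (2.6) integrate to
$$r-\sigma_m=C(p-\sigma_2),\qquad r'-Cq=\text{const},\tag{2.7}$$
with a constant $C$.

We use two further facts repeatedly.

1. The derivation $u_t=u_{xx}$, $U_t=0$ annihilates only polynomials that are free of $u$.
2. Suppose that a formal series in exponentials solves the $t$-flow and is uniquely determined by its leading term. If the leading term solves the $\tau$-flow, so does the series. Indeed, the defect solves the linearized $t$-flow and has no leading term.

Our tests on such series follow the resonance idea of Zakharov and Schulman [11].

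## 3 The case $b\ne0$ – dispersive vector equation –

### 3.1 List of systems with higher symmetries

**Theorem 3.1.** *A system (1.1) with $b\neq0$ is strictly coupled and integrable if and only if it is equivalent to*
$$u_t=h_x,\qquad U_t=\left(D+\tfrac12u\right)^2U-\tfrac12hU,$$
*where $a$ is arbitrary and*
$$h=a(u_x+u^2)+\rho,\qquad (\lambda_1,\lambda_2)=(1,1),\tag{3.1}$$
$$h=a(u_x+u^2)+\rho_x+u\rho,\qquad (\lambda_1,\lambda_2)=(1,\tfrac12).\tag{3.2}$$

System (3.1) is the first Burgers-type system of [1] and extends a system of Foursov [12]. For $a=1$, a two-component analogue of (3.2) appears in [7]. Both families are strictly coupled, because any nontrivial substitution brings $\langle U_x,U_x\rangle$ into $F$.

### 3.2 Integrability of systems (3.1) and (3.2)

Put $u=\phi_x/\phi$ and $W=\phi^{1/2}U$. Then
$$\phi_t=a\phi_{xx}+f,\qquad W_t=W_{xx},$$
where $f$ is $\langle W,W\rangle$ or its $x$-derivative. The symmetries of such systems are known [13, 14].

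In degree $(0,1)$ we have $\Gamma_2=(a-1)Y^2+2y_1y_2$. For $d=1$ and any $m$, one value of $c$ makes $\Gamma_m$ divisible by $\Gamma_2$. Then $W_\tau=W_m$, $\phi_\tau=c\phi_m+g$, with $\hat g=\hat f\,\Gamma_m/\Gamma_2$, is a symmetry. It is polynomial in $u$ and $U$.

### 3.3 Completeness of the list

We scale $b=1$.

**The vector part of a symmetry.** Choose a substitution that makes the first coupling term as high as possible. Its symbol is not divisible by $\Gamma_2$. Indeed, it has degree at most 1 if the term contains $u$, and otherwise the quotient would define a substitution removing the term. By (2.3) and Lemma 2.1(a), every higher symmetry has $d\ne0$. We take $d=1$.

Lemma 2.2 now shows that $p=-2\chi_0$ is conserved. The gauge factor $\exp\int\chi_0\,dx$ turns $L$ into $D^2+V$, where
$$V=q-\tfrac12p_x-\tfrac14p^2-\omega_0.$$
Expanding $\omega=\chi^2+\chi_x+V$ in the new gauge shows that
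$$V,\quad V_1,\quad V_2+V^2\quad\text{are conserved, where } V_t=DV_1,\ \ V_{1,t}=DV_2.\tag{3.3}$$

**Conserved densities.** Put $\rho_k=\langle U_k,U_k\rangle$. The ring $\mathcal A$ is the free differential algebra on $u,\rho_0,\rho_1,\dots$. Moreover, $\rho_{k,t}$ equals $-2\rho_{k+1}$ plus terms in $u,\rho_0,\dots,\rho_k$ and their derivatives. A term that contains $\rho_k$ and has exactly $2k$ derivatives in all cannot occur in a total derivative.

We may assume that $F$ contains no $\rho_k$ with $k\ge1$.

- For $\lambda\le1$, the only such term is $\rho^l\rho_1$, and a substitution removes it.
- For $\lambda>1$, the $\rho_1$ term of $p_t$ forces $p=0$. Then $V=q$ contains $u$ only in a term $u\rho^l$, and the term $u\rho^{l-1}\rho_1$ of $V_t$ forces $l=0$. After a substitution $V=u$, so $F=DV_1$. Finally, $V_1$ has no term $\rho^l\rho_1$, since this would put $\rho^l\rho_2$ into $V_{1,t}$.

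Let $\mathcal B$ be the ring of polynomials in the $u_k$. Suppose that $k$ is the largest index for which $f$ has a nonzero variational derivative with respect to $\rho_k$. Then $f_t$ has a nonzero one with respect to $\rho_{k+1}$. Hence every conserved density lies in $\mathcal B+\operatorname{Im}D$.

**The potential $V$ vanishes.** Write $V=V'+Df$ with $V'\in\mathcal B$. The flux of $V'$ is free of $\rho_1$, so $V_1$ contains $\rho_1$ only through $f_t$. Since $V_1$ is conserved, $f$ is free of $\rho$, and so $V\in\mathcal B$.

Next write $V_1=V_1'+Df_1$ with $V_1'\in\mathcal B$. In the same way, conservation of $V_2+V^2$ gives $f_1\in\mathcal B+\operatorname{Im}D$. Therefore
$$V_*(F')=D^3f_2,\qquad F'=F-F|_{U=0}\ne0.$$
Here $V_*$ is the linearization of $V$, and $f_2(u,\rho)$ has weight 1 and vanishes at $\rho=0$.

Suppose $V\ne0$. The left side is nonzero and free of $u_{xxx}$, so $f_2$ is a nonzero multiple of $R$. The terms of highest degree in $u$ then show that $V$ is linear. Thus either $V=u$ and $F'\propto R_{xxx}$, or $V\propto u_x$ and $F'\propto R_{xx}$. In both cases a conserved density in $\mathcal B$ must have a constant variational derivative. Hence $V_1\equiv0$ and $V_2+V^2\equiv0$.

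In the first case $V_2\equiv0$, which gives the false relation $u^2\equiv0$. In the second, $F=D(au_x+\alpha u^2+\gamma R_x)$ with $\gamma\ne0$. Then $V_2$ is equivalent to a multiple of $\alpha u_x(au_x+\gamma R_x)$, which cannot cancel $V^2\propto u_x^2$. So $V=0$.

**A gauge transformation.** Since $p$ is conserved, it lies in $\mathcal B$. Since $L$ depends on $u$, it is nonzero. Thus $p=-2\mu w$, with $w=u^k$, $\mu\ne0$ and $w_t=h_x$. If $k\ge2$, the terms of $h_x=ku^{k-1}F$ with two derivatives give $a=0$ and $h=h(u,\rho)$.

Define $\Phi$ and $W$ by
$$\Phi_x=w,\qquad\Phi_t=h,\qquad U=\exp(\mu\Phi)W.$$
Then $W_t=W_{xx}$. In this gauge, (2.1) shows successively that all lower coefficients of $M$ vanish. Hence $W_\tau=W_m$ and $\Phi_\tau=H\in\mathcal A$. The next lemma settles the case $a\ne0$, and it is used again in section 4.

**Lemma 3.2.** *Consider a strictly coupled system with $a\ne0$, $\lambda=1$, $u=\Phi_x$ and $\Phi_t=h\in\mathcal A$. Suppose that $U=\exp(\mu\Phi)W$ with $\mu\ne0$ and $W_t=bW_{xx}$. Suppose also that there is a higher symmetry with $\Phi_\tau\in\mathcal A$ and $W_\tau=W_m$. Then the system is equivalent to (3.1) or (3.2) if $b\ne0$, and to (4.1) or (4.3) below if $b=0$.*

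*Proof.* Put $T=\langle W,W\rangle^{1/\nu}$ and $e=2\mu/\nu\ne0$. If $h$ contains $u^2$, scale $u$ so that its coefficient is $a$, and put $\phi=\exp\Phi$. Then
$$\phi_t=a\phi_{xx}+\gamma\phi^{1+e}T_x+\beta\phi^e\phi_xT+\delta\phi^{1+2e}T^2.\tag{3.4}$$
If $h$ does not contain $u^2$, put $\phi=1+\Phi$. The powers of $\phi$ in (3.4) are then replaced by nonconstant exponentials.

Expand about $\phi=1$. The $W$-free part of $\phi_\tau$ is a symmetry of the heat equation, so it is linear. Therefore (2.3) holds in every degree in $\phi-1$ for the part of (3.4) of lowest positive degree in $W$. By Lemma 2.1, this part is at most linear in $\phi$. If $b\ne0$, it is even free of $\phi$ and has $j=1$.

This excludes the exponentials. It leaves $\gamma=\beta=0$, $e=-\frac12$, or else $\gamma\ne0$, $\beta=0$, $e=-1$. In the second case, the terms of degree one in $T$ are free of $\phi$ in both flows. So (2.3) also applies to $\delta T^2/\phi$, and it gives $\delta=0$. ∎

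**The case $a=0$.** Put $\Sigma=\langle W,W\rangle$. Its $x$- and $t$-derivatives are independent and generate all the scalar products of $W$. We have $\Sigma_\tau=\Pi(D,D_t)\Sigma$, where
$$\Pi(y_1+y_2,\;y_1^2+y_2^2)=y_1^m+y_2^m.$$
Write $\Pi=c'D^m+c''D^{m-2}D_t+\cdots$. Putting $y_2=\sqrt{-1}\,y_1$ shows that $c'=0$ only for $m\equiv2\pmod4$, and $c''=0$ only for $m\equiv1\pmod4$.

Let $P=vD+\cdots$ and $Q$ be the linearizations of $h$ and $H$ with respect to $\Phi$. Let $h_\Sigma\ne0$ and $H_\Sigma$ be those with respect to $\Sigma$. Linearizing $h_\tau=H_t$ gives
$$P_\tau-Q_t+[P,Q]=0,\qquad (D_t-P)H_\Sigma=h_\Sigma\Pi+(h_\Sigma)_\tau-Qh_\Sigma.$$
Give both $D$ and $D_t$ order one. The principal symbol of the last right side must be divisible by that of $D_t-vD$. There are two possibilities.

- If $c'\ne0$, then $Q=c'D^m+\cdots$, and (2.5) gives $v=0$.
- If $c'=0$, then $Q=c''vD^{m-1}+\cdots$, and (2.5) gives $v_t=(2-m)vv_x$. The $\rho_1$ term shows that $v(u,\rho)$ is free of $\rho$. Since $F$ depends on $U$, again $v=0$.

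For $k\ge2$, the relation $v=0$ gives $h=h(\rho)$ and hence $F=0$, which is impossible. So $k=1$. For a suitable exponential $\phi$ of $\Phi$, either $\phi_t=\delta T^2$, or $\phi_t=\gamma T_x+\delta T^2/\phi$ with $\gamma\ne0$. By Lemma 2.1(b), the first term has $j=1$. The first alternative is (3.1) with $a=0$.

In the second alternative, consider the terms of the commutator that are linear in $\Sigma$ and have no $t$-derivative. They show that the $W$-free part of $\phi_\tau$ is $c'\phi_m$. The end of the proof of Lemma 3.2 then gives $\delta=0$, and we obtain (3.2) with $a=0$. Theorem 3.1 is proved.

## 4 The case $b=0$ – degenerate leading part –

### 4.1 List of systems with higher symmetries

**Theorem 4.1.** *A system (1.1) with $b=0$ is strictly coupled and integrable if and only if $\lambda_1=1$ and it is equivalent to one of the following systems. In all of them $u_t=h_x$, $k$ is a positive integer and $\kappa$ is arbitrary.*

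*For $\lambda_2=1/k$:*
$$h=u_x+u^2+\rho^k,\qquad U_t=-\tfrac1{2k}hU,\tag{4.1}$$
$$h=u_x+u^2+\rho^k,\qquad U_t=uU_x+\tfrac1{2k}u_xU.\tag{4.2}$$

*For $\lambda_2=1/(2k)$, with $R=\rho^k$:*
$$h=u_x+u^2+R_x+uR,\qquad U_t=-\tfrac1{2k}hU,\tag{4.3}$$
$$h=u_x+u^2+R_x,\qquad U_t=(u+\kappa R)U_x,\tag{4.4}$$
$$h=u_x+u^2+R_x,\qquad U_t=uU_x+\tfrac{\kappa}{2k}R_xU,\tag{4.5}$$
$$h=u_x+u^2+R_x-R^2,\qquad U_t=(u+R)\left(U_x+\tfrac1{2k}RU\right).\tag{4.6}$$

For $k=1$, (4.1) and (4.2) are the other two Burgers-type systems of [1]. System (4.2) contains Ma's two-component Burgers system [15], for which a Lax pair is given in [16]. For $\kappa=0$, systems (4.4) and (4.5) coincide and contain a potential form of Ma's system. We have not found (4.6), or (4.4) and (4.5) with $\kappa\ne0$, in the literature.

All six families are strictly coupled. A substitution that decouples $F$ must remove $R_{xx}$. For (4.1) and (4.2) it is therefore the identity. For the others it makes the coefficient of $u_x$ equal to $2u-2R$.

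### 4.2 Integrability of systems (4.1)–(4.6)

We construct a symmetry of every order $m$. Define $\phi$ by $\phi_x=u\phi$ and $\phi_t=h\phi$.

**Systems (4.1) and (4.3).** The vector $W=\phi^{1/(2k)}U$ satisfies $W_t=0$. We have $\phi_t=\phi_{xx}+f$, where $f$ is $\langle W,W\rangle^k$ or its $x$-derivative. The flows $\phi_\tau=D^{m-2}\phi_t$, $W_\tau=0$ are the required symmetries.

**Systems (4.2), (4.4) and (4.5).** Let $(K,\zeta)=(\rho^k,0)$ for (4.2), and $(K,\zeta)=(R_x,\kappa R)$ for the other two. With $v=u+\zeta$,
$$u_t=(u_x+u^2+K)_x,\qquad K_t=(vK)_x,\qquad \zeta_t=v\zeta_x.$$
Starting from $h_0=1$ and $r_0=0$, define
$$h_{m+1}=(D+u)h_m+Kr_m,\qquad r_{m+1}=h_m+\zeta r_m.\tag{4.7}$$
For $\zeta=0$ this is Ma's recursion [15]. The resulting flows have the form of those in the universal hierarchy [17].

Direct substitution shows that the step (4.7) preserves the solutions of the linear system
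$$h_{m,t}=h_{m,xx}+2uh_{m,x}+(Kr_m)_x,\qquad r_{m,t}=h_{m,x}+vr_{m,x}-u_xr_m.\tag{4.8}$$
Since $(1,0)$ is a solution, (4.8) holds for all $m$. Put $u_\tau=Dh_m$ and, for the three systems respectively,
$$U_\tau=r_mU_x+\tfrac1{2k}r_{m,x}U,\qquad U_\tau=r_mU_x,\qquad U_\tau=h_{m-1}U_x+\tfrac{\kappa}{2k}r_{m-1}R_xU.$$
In each case $K_\tau=(r_mK)_x$ and $\zeta_\tau=r_m\zeta_x$.

The first equation in (4.8) says that $u_{t\tau}=u_{\tau t}$. The second is the first condition in (2.6) for the pair $(v,r_m)$. That condition for $(u,h_{m-1})$ follows from (4.7) and the first equation in (4.8). Hence the flows commute on $u$, $\rho$ and $U/\sqrt\rho$.

**System (4.6).** Put $r_m=(D+u)^{m-2}(u+R)$ and
$$u_\tau=D(r_{m+1}-Rr_m),\qquad U_\tau=r_m\left(U_x+\tfrac1{2k}RU\right).$$
For $m=2$ this is (4.6). Introduce $\Theta$ and $\Xi$ by $\Theta_x=(u+R)\phi$ and $\Xi=\Theta-\phi$. These flows become
$$\Theta_\tau=\Theta_m,\qquad \Xi_\tau=r_m\Xi_x,\qquad r_m=\Theta_{m-1}/\phi,$$
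and $U/\sqrt\rho$ obeys the same equation as $\Xi$. Both $r_{2,\tau}-r_mr_{2,x}$ and $r_{m,t}-r_2r_{m,x}$ equal
$$(\Theta_{m+1}-r_m\Theta_2-r_2\Theta_m+r_2r_m\Theta_1)/\phi.$$
So the flows commute.

### 4.3 Completeness: symmetries with $d\ne0$

From now on $a=1$. Suppose that $M=D^m+\ell D^{m-1}+\cdots$. Then (2.1) gives $p=0$ and $\ell_t=-mq_x$. Here $\ell(u,\rho)$ has weight 1, and $q\ne0$.

The terms with two derivatives show that $\ell_u$ is constant. If it were zero, we would have $q_x\propto Rq$, which is impossible for a nonzero polynomial. So $\lambda=1$, and after a substitution $u_t=h_x$ and $q=\mu h$.

Put $U=\exp(\mu\Phi)W$ as before, so that $W_t=0$. An element of $\mathcal A$ annihilated by $D_t$ cannot depend on $\Phi$ or its derivatives when written in terms of $\Phi$ and $W$. It is therefore constant. Apply this to the coefficients of the transformed $M$, taking the $x$-derivative of the last one. We obtain $W_\tau=W_m$ and $\Phi_\tau\in\mathcal A$. Lemma 3.2 now gives (4.1) or (4.3).

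We may therefore assume $d=0$ and $c=1$ for all higher symmetries. By [5], a homogeneous scalar equation $u_t=u_{xx}+\cdots$ of positive weight with a higher symmetry is the heat equation or, up to scaling, the Burgers equation. This applies to the reduction $U=0$.

### 4.4 Completeness: the reduction is the heat equation

We show that this case does not occur. First remove the terms $\rho^l\rho_{xxx}$ and $\rho^l\rho_{xx}$ from $F$ by substitutions.

**The leading subsystem.** Give a term of degree $(i,j)$ the grade $j-\varkappa i$ if it is in $L$ or $M$. Give it the grade $j-\varkappa(i-1)$ if it is in $F$ or $G$. Take the largest $\varkappa\ge0$ for which no term of the system has negative grade.

The symmetry has no term of negative grade either. The lowest such term would commute with the linear part of the system, and so would be a $u$-free term of $M$. Hence the parts of grade 0 commute. A nonlinear term of $F$ of grade 0 would have $i\ge2$ and $j\ge1$, contrary to Lemma 2.1(c). So the parts of grade 0 are
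$$u_t=u_{xx},\quad U_t=L'U\qquad\text{and}\qquad u_\tau=u_m,\quad U_\tau=M'U.\tag{4.9}$$
Here $L'\ne0$, and every term of $L'$ and $M'$ contains $u$. In this subsection, $D_t$ and $D_\tau$ refer to (4.9).

Let $F'\ne0$ be the part of $F-u_{xx}$ of lowest grade, and $G'$ the part of $G$ of the same grade. Nonlinear terms of $G$ of lower grade vanish as in section 2.1, so
$$(D_\tau-D^m)F'=(D_t-D^2)G'.\tag{4.10}$$

Write $U=\sqrt\rho\,\Omega$. For suitable $i\ge1$ and $j\ge0$, put $w=u^i$, and put $\theta=\rho^{-j}$, or $\theta=\ln\rho$ if $j=0$. By homogeneity, $U_t=L'U$ takes one of three forms:

- (I) $\theta_t=\alpha w$ and $\Omega_t=0$.
- (II) $j=0$, with $\theta_t=\alpha w_x+\varepsilon w\theta_x+\gamma w^2$ and $\Omega_t=\varepsilon w\Omega_x$.
- (III) $j\ge1$ and $i\lambda+j\nu=1$, with $\theta_t=\alpha w_x+\beta s\theta_x+\gamma sw$ and $\Omega_t=\varepsilon s\Omega_x$, where $s=w/\theta$.

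By (2.5) and fact 1 of section 2.3, $M'$ has order at most 1. The same argument, applied to the linearization in $\theta$ for $N=1$, shows that $\theta_\tau$ is of first order in $\theta$.

**Two waves.** Consider (II) with $\varepsilon\ne0$, or (III) with $\alpha=\gamma=0$. In the latter case $\theta=1$ solves both flows, because there $\theta_\tau$ satisfies $f_t=\beta wf_x$ and so vanishes. In either case (2.6), applied to $L'$ or to the linearized $\theta$-equation, gives compatible equations $y_t=v(u)y_x$ and $y_\tau=ry_x$. Here $v(u)$ is a nonzero multiple of $w$.

Put $u=1+E_1+E_2$, with $E_k=\exp(x_kx+x_k^2t+x_k^m\tau)$. Expand the common solution $y=x+vt+r\tau+\cdots$, where $v$, $r$ and the derivatives of $v$ are now evaluated at $u=1$. By the $t$-flow, the coefficient of $E_1E_2$ is
$$\frac{\mathcal N}{x_1^2+x_2^2-v(x_1+x_2)},\qquad \mathcal N=v''+v'^2\left(\frac1{x_1-v}+\frac1{x_2-v}\right).$$
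The denominator defines an irreducible conic. The numerator does not vanish on it, since it has a pole at $(v,0)$.

By the $\tau$-flow, the same coefficient has poles only on lines and on the curve $x_1^m+x_2^m=r(x_1+x_2)$. This curve does not contain the conic. Indeed, on the conic $x_1+x_2$ vanishes only to second order at the origin, which would force $r=0$, and then $(v,0)$ is not on the curve. This is a contradiction.

Next consider (III) with $\gamma=0$ and $\alpha\beta\ne0$. The terms of the commutator proportional to $\theta_x$ show that $\theta_\tau$ has no derivative-free term. So $u=\theta=1$ solves both flows, and we repeat the argument with $\theta$ in place of $y$ and $v=\beta$. The coefficient of $E_k$ is $i\alpha/(x_k-v)$. Hence
$$\mathcal N=-\frac{i^2\alpha^2v\,(x_1+x_2)}{(x_1-v)(x_2-v)}+\text{terms with at most one of these denominators}.$$
This has a double pole on the conic at $(v,v)$, and the same contradiction follows.

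**One wave.** In the remaining cases put $u=E=\exp(zx+z^2t+z^m\tau)$. Every function $\bar U(x)$ extends uniquely to a common solution $U=\bar U+\sum_{k\ge1}U^{(k)}(x)E^k$. On this solution $D_\tau=z^{m-2}D_t$.

*Case (I), and case (II) with $\varepsilon=0$.* Here $\Omega=\bar\Omega(x)$ and $\theta=\bar\theta(x)+\vartheta(E)$, with a nonzero polynomial $\vartheta$. Write $F'=\sum F_kE^k$. For $k\ge2$, the polynomials
$$(D+kz)^2-kz^2\qquad\text{and}\qquad (D+kz)^m-kz^m$$
are coprime. So (4.10) puts $F_k$ in the image of the first. In particular, the part of $F_k$ with the most derivatives lies in $\operatorname{Im}D^2$.

Suppose that $F'$ has a $u$-free part $F^\circ$ with two or three derivatives. Then $\partial_\theta^lF^\circ\in\operatorname{Im}D^2$ for some $l\ge1$. Now $\partial_\theta$ commutes with $D$ and with variational derivatives, and it is injective on expressions of positive degree in $\rho$. Hence $F^\circ\in\operatorname{Im}D^2$, contrary to our normalization.

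So every term of $F'$ has at most one derivative, and $F_k=0$ for $k\ge2$. Thus $F'$ is a polynomial in $E$. But it contains the factor $\rho$, which equals $\theta^{-1/j}$ or $\exp\theta$, and $u,u_x,\theta,\theta_x$ are independent on these solutions. Therefore $F'=0$, a contradiction.

*Case (III), with $\gamma\ne0$ or with $\beta=0\ne\alpha$.* Here $\lambda<1$, so $F'$ contains only first derivatives. By Lemma 2.1(c), its lowest term has degree $i'\le1$ in $u$. That term has $n\le2-i'$ derivatives. Thus
$$F'=u^{i'}\theta^{-l}\mathcal F,$$
where $\mathcal F$ is a form of degree $n$ in $z=u_x/u$, $s$, $\pi=\theta_x/\theta$ and $|\Omega_x|$. Counting weights gives $l>0$ and $\kappa_0:=i'-li<0$.

Choose $\bar\theta=\exp(Yx)$ and $\bar\Omega=(\cos\xi x,\sin\xi x,0,\dots)$. Then $s$ is a travelling wave of speed $\sigma=iz^2/(iz-Y)$, and
$$s_x=s(iz-\pi),\qquad \pi=iz-\frac{\gamma s^2+iz(\alpha+\beta)s-iz^2}{\beta s-\sigma},\qquad |\Omega_x|=\frac{\xi\sigma}{\sigma-\varepsilon s}.$$
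On functions $u^{i'}\theta^{-l}f(s)$ we have $D_t=\sigma D+\kappa_0z(z-\sigma)$. Since $\kappa_0\ne0,1$, the polynomials $D_t-D^2$ and $z^{m-2}D_t-D^m$ in $D$ are coprime for generic $\sigma$. Hence (4.10) gives
$$F'=(D_t-D^2)\big(u^{i'}\theta^{-l}f(s)\big),$$
where $f$ is rational and has finite poles only at $\sigma/\beta$ and $\sigma/\varepsilon$.

Such a pole would produce a pole of order at least 3, whereas the poles of $\mathcal F$ have order at most 2. So $f$ is a polynomial. As $s\to\infty$, $\pi$ grows like $s^{d_0}$ with $d_0=1$ or $2$, and $D^2$ raises the degree in $s$ by $2d_0$. Thus $f$ is constant. It vanishes unless $\mathcal F$ has degree $2d_0$ in $s$, which requires $n=2$ and $i'=0$.

If $\beta\ne0$, then $f=0$, because $\pi_x$ has a triple pole at $\sigma/\beta$.

If $\beta=0$, first take $\xi=0$, and let $g$ be the coefficient of $\pi^2$ in $\mathcal F$. At $s=0$ we find $g=-l^2f$. At $s=\infty$ we find $g+O(\sigma)=-l(l+d_0)f$. So $f=0$, and $\mathcal F$ is a multiple of $|\Omega_x|^2$. For $\xi\ne0$ it is then bounded at infinity, so $f=0$ again.

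Since $z,s,\pi,|\Omega_x|$ are independent on these solutions, $F'=0$. This is again a contradiction.

### 4.5 Completeness: the reduction is the Burgers equation

**Step 1: normal form.** Now $\lambda=1$. Remove $\rho^l\rho_{xx}$ from $F$. The scalar block of the linearization is then $D^2+F_{u_x}D+\cdots$. By Lemma 2.2, $F_{u_x}=2(u-\gamma R)$ is conserved. Take $u-\gamma R$ as the new $u$, so that $u_t=h_x$.

Let $e$ be the coefficient of $Ru_x$ in $R_t$, and put $\dot R=R_x-euR$. Comparing the coefficients of $R_{xx}$ and $u_x$ in the old $F$, we obtain
$$h=u_x+u^2+\gamma\dot R+\delta R^2,\qquad R_t=eRh+v\dot R+RJ,\qquad p=v_1u+\varepsilon R.$$
Here $v=v_1u+v_2R$, $J=J_1u^2+J_2uR+J_3R^2$ and $(\gamma,\delta)\ne(0,0)$. With $u=\phi_x/\phi$ and $R=\phi^eT$, this reads
$$\phi_t=\phi_{xx}+\gamma\phi^{1+e}T_x+\delta\phi^{1+2e}T^2,\qquad T_t=vT_x+JT.\tag{4.11}$$

**Step 2: the terms linear in $U$.** At $U=0$ the symmetry is $\phi_\tau=\phi_m$, and $M=rD+r'$ by (2.5). Suppose $v_1\ne0$. Take for $\phi$ a sum of two exponentials with wave numbers $z_1,z_2$. Then $u$ is a common travelling wave joining $z_1$ to $z_2$, with speeds $\sigma_2$ and $\sigma_m$, where
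$$\sigma_k=\frac{z_1^k-z_2^k}{z_1-z_2}.$$
At the ends of the wave $r=r_0u^{m-1}$. So (2.7) gives
$$v_1C=r_0\sigma_{m-1},\qquad r_0z_1^{m-1}-\sigma_m=C(v_1z_1-\sigma_2).$$
Putting $z_1=0$ gives $r_0=v_1$. The identity then reduces to $(v_1-1)z_1(z_1^{m-2}-\sigma_{m-1})=0$. Hence $v_1=r_0=1$ and $C=\sigma_{m-1}$.

The second relation in (2.7) says that $J_1\sigma_2\sigma_{m-1}$ is a constant multiple of $\sigma_m$. So $J_1=0$, and $r'=Cq$ on the wave.

**Step 3: a test for $v_1=0$.** Put $W=\phi^{-e\nu/2}U$. Then $W_t=\tilde LW$, where
$$\tilde L=\varepsilon\phi^eTD+\tfrac\nu2\big((v_2-\varepsilon)\phi^eT_x+J\big).$$
Let $f$ be a coefficient of the part of $\tilde L$ of lowest degree in $W$. By (2.1), the parts of the transformed $M$ of lower degree are free of $\phi$, so they do not contribute in the degree of $f$. Hence $Df_\tau$ is a $t$-derivative along the flows $\phi_t=\phi_{xx}$, $\phi_\tau=\phi_m$, $W_t=W_\tau=0$. We have applied $D$ to avoid the possibly nonlocal quantity $\phi_\tau/\phi$.

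By Lemma 2.1(d), the part of $f$ that is cubic in $\phi-1$ has a symbol divisible by $\sum x_k^2$. This gives $J_1=0$. It then gives $J_2=0$ if $e=0$, and $\tilde L=0$ if $e<0$.

**Step 4: canonical densities.** We now have $v_1\in\{0,1\}$ and $J_1=0$. Linearize (4.11), writing the variations of $\phi$ and $T$ as $\psi$ and $\phi^{-e-1}\eta\psi$. In the notation (2.4),
$$\omega=\chi^2+\chi_x+A+\gamma(\eta\chi+\eta_x)+B\eta,$$
$$\eta_t+\omega\eta=\big[(1+e)(h-uv)+v\chi+J+Z\big]\eta+v\eta_x+\eta_1(\chi-u)+eRZ,$$
where
$$A=\gamma(1+e)\dot R+\delta(1+2e)R^2,\qquad B=2\delta R-\gamma(1+e)u,$$
$$\eta_1=v_1\dot R+J_2R^2,\qquad Z=v_2\dot R+J_2uR+2J_3R^2.$$
Expanding with $\eta=\sum_{k\geq1}\eta_kz^{-k}$ gives $\chi_0=\omega_0=0$ and
$$\begin{aligned}
\eta_2&=(v-u)\eta_1+eRZ,\\
\eta_3&=-\eta_{1,t}+v(\eta_{1,x}+\eta_2)+\big[(1+e)(h-uv)+J+Z+\chi_1\big]\eta_1,\\
2\chi_1&=-A-\gamma\eta_1,\\
2\chi_2&=\omega_1-\chi_{1,x}-\gamma(\eta_2+\eta_{1,x})-B\eta_1,\\
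2\chi_3&\equiv\omega_2-\chi_1^2-\gamma(\eta_3+\eta_1\chi_1)-B\eta_2.
\end{aligned}$$

Let $f_1(u,R)R_x+f_0(u,R)$ be a conserved density of weight $j\ge2$. The terms with three derivatives in its time derivative are equivalent to $f_{1,u}R_x(u_{xx}+\gamma R_{xx})$, so $f_{1,u}=0$. The terms with two derivatives then give $f_{0,u}=0$. Thus the density is equivalent to a multiple of $R^j$.

The density $R^j$ is conserved exactly when
$$je=v_1,\qquad J_2=e(v_2+e\gamma),\qquad J_3=-e\delta.\tag{4.12}$$
For $v_1=0$ these conditions make $L$ free of $u$. So $R^j$ can be conserved only if $v_1=1$ and $e=1/j$. Conservation of $\chi_1$ now requires that
$$\gamma e(1+e+v_1)=0\quad\text{and}\quad \big(\delta(1+2e)+\gamma J_2\big)R^2\ \text{ is conserved}.\tag{4.13}$$

**Step 5: $v_1=0$.** By (4.13), $e\in\{0,-\frac12,-1\}$. If $e=0$, step 3 gives $J_2=0$, and $L$ is free of $u$. Otherwise $\tilde L=0$. Then (4.13) gives $\gamma=0$ for $e=-\frac12$, and $\delta=0$ for $e=-1$. These are systems (4.1) and (4.3).

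**Step 6: the equation for $R$ when $v_1=1$.**

*Suppose $\gamma=0$.* If $e=-\frac12$, then $\chi_2\equiv-\frac12\delta uR^2-\delta J_2R^3$, which is not conserved. So $R^2$ is conserved, and (4.12) gives $e=\frac12$ and $R_t=vR_x+\frac12u_xR$. Now
$$\omega_1=-\delta\left(uR^2+\tfrac23v_2R^3\right),\qquad 2\chi_2\equiv-\tfrac53\delta v_2R^3.$$
Hence $v_2=0$.

*Suppose $\gamma\ne0$,* and scale $\gamma=1$. Then $e=0$ or $e=-2$, and no $R^j$ is conserved. For $e=-2$ we have $\chi_1=0$, and $\chi_2$ contains the forbidden term $-\frac12uR_x$. So $e=0$, $J_2=-\delta$, $\chi_1=-R_x$ and $\omega_1=-R_t$. Next,
$$2\chi_2=-2v_2RR_x+\big(\delta(v_2+2\delta)-J_3\big)R^3.$$
Therefore $J_3=\delta(v_2+2\delta)$ and $\omega_2=-v_2RR_t$. Using $RR_t\equiv uR\eta_1+J_3R^4$ and $R^2\eta_1\equiv-\delta R^4$, we find
$$\eta_3\equiv-\delta(\delta+v_2^2+J_3)R^4,\qquad 2\chi_3\equiv\delta^2(1+v_2+2\delta)R^4.$$
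Hence either $\delta=0$ or $v_2=-1-2\delta$.

**Step 7: the remaining constants.** Three cases are left, all with $e\ge0$.

In these cases, (2.5) with $n\ge1$ has no nonzero solution $\ell$ of positive weight. Indeed, the lowest term of $\ell$ is free of $u$. If it has degree $(0,j)$ and $l$ derivatives, then the coefficient of $u_x$ in (2.5) is $l+e\nu j+n$ times this term. Consequently $M=rD+r'$, and (2.6) holds with $p=u+\varepsilon R$.

*The case $\gamma=0$.* The polynomial $G$ has no terms of degree strictly between 0 and 2 in $R$. By the preceding remark with $n=1$, $r$ has none of degree strictly between 0 and 1. Let $r^{(1)}$ be its part of degree 1.

On the wave of step 2, $R=(\sigma_2-u)^{-1/2}$ is a common travelling wave of the equations linearized in $R$. To first order, (2.7) reads
$$r^{(1)}-\varepsilon\sigma_{m-1}R=C'(u-\sigma_2).$$
At the ends $r^{(1)}=r_1u^{m-2}R$, with a constant $r_1$. So $(r_1z_1^{m-2}-\varepsilon\sigma_{m-1})z_1^{3/2}$ is symmetric in $z_1,z_2$. Since $\sqrt{z_1/z_2}$ is not a rational function, this expression vanishes. Thus $\varepsilon=0$, and we obtain (4.2).

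*The case $\gamma=1$, $\delta=0$.* Here $R_t=vR_x$. Suppose $\varepsilon\ne0$, take $N=1$, and sort all terms by their number of derivatives. The terms of the commutator proportional to $u_x$ show that $u_\tau$ has no derivative-free term. Then (2.6) shows the same for $R_\tau$.

The first-order part of the symmetry therefore commutes with $u_t=2uu_x$, $R_t=vR_x$. It has the form $u_\tau=mu^{m-1}u_x$, $R_\tau=\bar rR_x$. The function $\bar r$ and the derivative-free part of $r$ satisfy Tsarev's equations [18]:
$$(u-v_2R)\bar r_u=mu^{m-1}-\bar r,\qquad (u-\varepsilon R)r_u=mu^{m-1}-r,\qquad (v_2-\varepsilon)Rr_R=\varepsilon(\bar r-r).$$
The polynomial solutions of the first two are
$$\bar r=\sum_{j=0}^{m-1}(v_2R)^ju^{m-1-j},\qquad r=\sum_{j=0}^{m-1}(\varepsilon R)^ju^{m-1-j}.$$
The coefficient of $R^2$ in the third gives $\varepsilon(v_2-\varepsilon)^2=0$. So $\varepsilon=v_2$ or $\varepsilon=0$. These are (4.4) and (4.5), with $\kappa=v_2$.

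*The case $\gamma=1$, $\delta\ne0$.* With $s=u+R$ we have
$$R_t=\big(u-(1+2\delta)R\big)R_x-\delta R^2s.$$
Direct calculation shows that $\theta=s\phi$ solves the heat equation. So $\hat u=u+s_x/s$ solves the Burgers equation.

Take $N=1$ and use $\hat u_k$, $s$ and $R_k=D^kR$ as coordinates, counting $s$ as $R_{-1}$. Then $D$ raises the index of $R_k$ by one, and $D_t$ raises it by at most one. Since $\hat u_\tau$ solves the linearized Burgers equation, it cannot depend on any $R_k$. Putting $R=0$ identifies it with $D(\theta_m/\theta)$. Thus
$$u_\tau=DH,\qquad H=\theta_m/\theta-s_\tau/s,$$
and $H$ is a polynomial because $DH$ is.

Consider the travelling waves of speed $\sigma_2$ with $\hat u=1$. They satisfy $s_x=s(1-u)$ and $h=1+\sigma_2(u-1)$. So they lie on the conic
$$(u-1)(R+\sigma_2-1)=\delta R^2.$$
The symmetry preserves this curve, so it acts there as $\sigma_mD$ with a constant $\sigma_m$. Hence $H=1+\sigma_m(u-1)$ on the curve.

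The points of the conic with $s=0$ are constant solutions. They are the roots of $(1+\delta)u^2=1+\sigma_2(u-1)$. At them $H=H_0u^m$, with a fixed constant $H_0$.

Suppose $\delta\ne-1$. There are two roots, with $(1+\delta)(u_+-1)(u_--1)=\delta$, and the function $(H_0u^m-1)/(u-1)$ takes the same value at both. Let $u_-\to1$ and $u_+\to\infty$. The value at $u_-$ is $O(u_+)$, so $H_0=0$. But then the function tends to infinity at $u_-$ and to zero at $u_+$. Hence $\delta=-1$.

There is now a single root $u_*$, and
$$\sigma_2=\frac1{1-u_*},\qquad \sigma_m=\frac{1-H_0u_*^m}{1-u_*}.$$
Evaluate (2.7) at $(u,R)=(1,0)$, where $p=r=1$. Evaluate it also at the root, where $p=(1-\varepsilon)u_*$ and $r=r_1u_*^{m-1}$ with a constant $r_1$. Eliminating $C$ gives
$$(r_1-H_0)u_*^{m-1}=(1-\varepsilon)(u_*-H_0u_*^m)$$
for all $u_*$. So $\varepsilon=1$, which is (4.6). Theorem 4.1 is proved.

## 5 The five weightings of Tsuchida and Wolf

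The weightings studied in [1] are $(2,2)$, $(1,1)$, $(\frac12,\frac12)$, $(\frac13,\frac23)$ and $(\frac23,\frac13)$. The coupling condition there is only that $U$ occurs in $u_t$ and $u$ occurs in $U_t$.

### 5.1 List of systems with higher symmetries

**Theorem 5.1.** *In these weightings, and under this coupling condition, the integrable systems (1.1) are the following, up to scaling. For $(1,1)$ they are (3.1), and (4.1) and (4.2) with $k=1$. For $(\frac23,\frac13)$ they are, with $w=u+\rho$,*
$$w_t=0,\qquad U_t=U_{xx}+w^3U,\tag{5.1}$$
$$w_t=w_{xx},\qquad U_t=w\rho^2U,\tag{5.2}$$
$$w_t=w_{xx},\qquad U_t=w^2\rho\,U.\tag{5.3}$$
*The other three weightings contain none.*

All of these except (5.3) are in [1]. In the original variables, (5.3) is
$$u_t=u_{xx}+\rho_{xx}-2(u+\rho)^2\rho^2,\qquad U_t=(u+\rho)^2\rho\,U.$$

### 5.2 Integrability of systems (5.1)–(5.3)

System (5.1) has the symmetries $w_\tau=0$, $U_\tau=(D^2+w^3)^nU$. System (5.2) has $w_\tau=w_m$, $U_\tau=w_{m-2}\rho^2U$.

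For (5.3) we have $(1/\rho)_t=-2w^2$, a degenerate case of the triangular systems in [13]. A symmetry with $w_\tau=w_m$ exists exactly when $x_1^2+x_2^2$ divides $x_1^m+x_2^m$, that is, when $m\equiv2\pmod4$. It is $U_\tau=B_m\rho U$, where $B_m$ is the quadratic polynomial in $w$ whose symbol is the quotient. The first is
$$B_6=2ww_4-w_2^2.$$
This explains why a search at orders 3 and 4 does not find (5.3).

*Remark.* The same mechanism works at third order. The system $w_t=w_{xxx}$, $U_t=ww_x\rho\,U$, with $w=u+\rho$, belongs to the $(\frac23,\frac13)$ class of [1] and is not listed there. It has symmetries of all orders $m\equiv3\pmod6$, since $x_1^3+x_2^3$ then divides $x_1^m+x_2^m$.

### 5.3 Completeness of the list

Only the weighting $(\frac23,\frac13)$ admits a nontrivial substitution. By Theorems 3.1 and 4.1, it remains to consider, with $w=u+\rho$,
$$w_t=aw_{xx}+\alpha w^4,\qquad U_t=bU_{xx}+q(w,\rho)U.$$
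Here $q$ is a cubic form that depends on $w$.

Let $b=1$. If $d=0$, then (2.1) gives $M=0$ and $q_\tau=0$, which is impossible for $c\ne0$. So $d\ne0$, and $q$ is conserved. The $\rho_1$ term of $q_t$ gives $q\propto w^3$, and then $a=\alpha=0$. This is (5.1).

Let $b=0$. There are no polynomials of weight 1, so the first step of section 4.3 gives $d=0$. Then $\alpha=0$ by [5], and Lemma 2.1(d) excludes the term $w^3$ from $q$. Up to constant factors, either
$$\theta=\rho^{-1},\quad \theta_t=w^2+\beta w\theta^{-1}+\gamma\theta^{-2},\qquad\text{or}\qquad \theta=\rho^{-2},\quad\theta_t=w+\gamma\theta^{-1/2}.$$

Use the grading of section 4.4, and let $Z$ be the first nonzero term after the leading one. Then $Z_\tau$ is a $t$-derivative along the leading flows. Take $w=\sum E_k$ and $\theta=1+\cdots$, with three or four waves. By Lemma 2.1(d), the coefficient of $\prod E_k$ in $Z$ must vanish on the quadric $\sum x_k^2=0$.

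For $Z=w\theta^{-1}$, $\theta^{-2}$ and $\theta^{-1/2}$, this coefficient on the quadric is a nonzero multiple of, respectively,
$$\sum_{k=1}^3x_k^{-2},\qquad \sum_{k=2}^4(x_1^2+x_k^2)^{-2},\qquad (x_1x_2x_3)^{-2}.$$
None of these vanishes identically there. So $\beta=\gamma=0$, which gives (5.3) and (5.2). ∎

## 6 Concluding remarks

We have classified the strictly coupled integrable systems (1.1) for all positive weights, without prescribing the order of a symmetry. The table gives an overview.

| $(\lambda_1,\lambda_2)$ | systems | orders of higher symmetries | comments |
|---|---|---|---|
| $(1,1)$ | (3.1) | all | in [1] |
| $(1,\frac12)$ | (3.2) | all | Hopf–Cole transformation |
| $(1,\frac1k)$ | (4.1), (4.2) | all | in [1] for $k=1$ |
| $(1,\frac1{2k})$ | (4.3) | all | Hopf–Cole transformation |
| $(1,\frac1{2k})$ | (4.4), (4.5) | all | recursion (4.7) |
| $(1,\frac1{2k})$ | (4.6) | all | transport driven by the heat equation |
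| $(\frac23,\frac13)$ | (5.3) | $6,10,14,\dots$ | triangular in $w$; absent from [1] |

For strictly coupled systems, the scalar always has the Burgers weight 1, and a search at order 3 loses nothing. For systems that a substitution makes triangular, a search at low order can fail, as (5.3) shows.

The following problems remain open here:

- Does one higher symmetry already imply integrability for (1.1)? Our use of Lemma 2.2 needs symmetries of large order.
- Which integrable systems have no linear part, and which systems outside the five weightings are integrable and can be made triangular?
- Which third-order systems are integrable when the order of the symmetry is not prescribed? By the remark in section 5.2, the lists of [1] must be enlarged for at least one weighting.

## References

[1] Tsuchida T and Wolf T 2005 Classification of polynomial integrable systems of mixed scalar and vector evolution equations. I *J. Phys. A* **38** 7691–7733 (arXiv:nlin/0412003)

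[2] Mikhailov A V, Shabat A B and Yamilov R I 1987 The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems *Russian Math. Surveys* **42**(4) 1–63

[3] Mikhailov A V, Shabat A B and Sokolov V V 1991 The symmetry approach to classification of integrable equations *What is Integrability?* (Berlin: Springer) 115–184

[4] Sokolov V V and Wolf T 2001 Classification of integrable polynomial vector evolution equations *J. Phys. A* **34** 11139–11148

[5] Sanders J A and Wang J P 1998 On the integrability of homogeneous scalar evolution equations *J. Diff. Eq.* **147** 410–434

[6] Sanders J A and Wang J P 2004 On the integrability of systems of second order evolution equations with two components *J. Diff. Eq.* **203** 1–27

[7] Talati D and Turhan R 2015 Two-component integrable generalizations of Burgers equations with nondiagonal linearity, arXiv:1507.06005

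[8] van der Kamp P H 2007 Global classification of two-component approximately integrable evolution equations, arXiv:0710.2233

[9] Mikhailov A V, Novikov V and Wang J P 2026 Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802

[10] Chen H H, Lee Y C and Liu C S 1979 Integrability of nonlinear Hamiltonian systems by inverse scattering method *Phys. Scr.* **20** 490–492

[11] Zakharov V E and Schulman E I 1988 On additional motion invariants of classical Hamiltonian wave systems *Physica D* **29** 283–320

[12] Foursov M V 2000 On integrable coupled Burgers-type equations *Phys. Lett. A* **272** 57–64

[13] Beukers F, Sanders J A and Wang J P 2001 On integrability of systems of evolution equations *J. Diff. Eq.* **172** 396–408

[14] Sergyeyev A 2008 Infinitely many local higher symmetries without recursion operator or master symmetry: integrability of the Foursov–Burgers system revisited, arXiv:0804.2020

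[15] Ma W X 1993 A hierarchy of coupled Burgers systems possessing a hereditary structure *J. Phys. A* **26** L1169–L1174

[16] Blackmore D L, Prykarpatski A K, Özçağ E and Soltanov K 2013 The Lax integrability of a two-component hierarchy of the Burgers type dynamical systems within asymptotic and differential-algebraic approaches, arXiv:1309.5267

[17] Martínez Alonso L and Shabat A B 2003 Hydrodynamic reductions and solutions of a universal hierarchy, arXiv:nlin/0312043

[18] Tsarev S P 1991 The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method *Math. USSR Izv.* **37** 397–419
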